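# Ricci flow is the limit of the iterated Gigli–Mantegazza transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gigli–Mantegazza transform $\Phi_\tau$ replaces a distance by the Wasserstein length distance between heat kernels at time $\tau$. It was introduced as a step towards Ricci flow from non-smooth spaces, but it agrees with Ricci flow only to first order. We prove that the iterates $(\Phi_{t/N})^N$ converge to Ricci flow up to the first singular time. This holds in every dimension, for every continuous initial metric on a closed manifold, and for metrics with small jumps, such as cone points of angle near $2\pi$. A single application of $\Phi_\tau$ removes these singularities. For smooth initial metrics we obtain the sharp rate $1/N$.

## 1. Introduction

Let $M$ be a closed connected smooth manifold of dimension $n\ge2$. A *rough metric* is a Borel Riemannian metric $g$ that is uniformly equivalent to a smooth metric and is continuous at almost every point. It has a length distance $d_g$ and a heat semigroup $P_t=e^{t\Delta_g}$ with a continuous positive kernel $p_t$. Put $\mu_{\tau,x}=p_\tau(x,\cdot)\operatorname{vol}_g$. The Gigli–Mantegazza transform is
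$$\Phi_\tau d_g(x,x')=\inf_c\ \operatorname{Length}_{W_2}\big(s\mapsto\mu_{\tau,c(s)}\big).$$
Here $W_2$ is the quadratic Wasserstein distance of $d_g$, and, as in [EJ], $c$ ranges over continuous curves from $x$ to $x'$. For smooth $g$, this is the distance of the smooth Riemannian metric [GM]
$$\Phi_\tau g(v,v)=\sup_{f\in C^\infty(M)}\big\{2\,d(P_\tau f)_x(v)-P_\tau(|df|_g^2)(x)\big\},\qquad v\in T_xM. \tag{1.1}$$

If $d=H^*d_g$ for a homeomorphism $H$ and a continuous metric $g$, set $\Phi_\tau d=H^*\Phi_\tau d_g$. This depends only on $d$, because $\operatorname{vol}_g$ is the Hausdorff measure and $|df|_g$ is almost everywhere the local Lipschitz constant. So $\Phi_\tau$ can be iterated as long as its outputs have this form.

### Previous results

Gigli and Mantegazza [GM] proved that $\Phi_\tau g$ is tangent to Ricci flow at $\tau=0$, in an integrated sense. They were motivated by the problem of starting Ricci flow from a non-smooth space. They observed that $\Phi_\tau$ is not a semigroup, and that obtaining Ricci flow would require updating the Laplacian in time. They also asked whether the transformed space is smoother than the original.

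Sturm [St] proved the tangency pointwise. The best comparison so far is due to Gang [G]. If $\mathbf g(t)$ is the Ricci flow of a smooth metric $g$, then
$$\Phi_\tau g=\mathbf g(\tau)+\tau^2D_g+O(\tau^3),$$
where $D_g$ is an explicit tensor, in general nonzero.

For singular metrics, Bandara, Lakzian and Munn [BLM] proved regularity away from the singular set. Erbar and Juillet [EJ] showed that the apex of a cone of angle $\pi$ or $\pi/2$ stays singular. There are also characterizations of a given Ricci flow by heat flow and transport; see [MT] and, recently, [L].

I know of no previous convergence theorem for the iterates of $\Phi_\tau$, even for smooth data. Gang's expansion does not give one: its error term depends on many derivatives of $g$ but is controlled only in $C^0$, so it cannot be iterated.

### New results

Write $\|\cdot\|$ for the supremum norm of a tensor and $d(F,F')$ for the uniform distance between maps. Both are measured with the smooth reference metric at hand.

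Suppose a rough metric $g_0$ satisfies
$$\|g_0-\hat g\|_{\hat g}\le\varepsilon(n)\quad\text{for some smooth metric }\hat g, \tag{1.2}$$
where $\varepsilon(n)>0$ is a small dimensional constant. Examples are:

* every continuous metric;
* surfaces with cone points of angles close to $2\pi$;
* convex hypersurfaces that are Lipschitz-close to a smooth one, whose singular points may be dense.

By work of Simon, Koch–Lamm and Burkhardt-Guim [S, KL1, KL2, BG], such a $g_0$ has a canonical Ricci flow. Section 2 puts it in the following form. There are a smooth Ricci flow $\mathbf g(t)$ on a maximal interval $(0,T_{\max})$ and a homeomorphism $\chi$ of $M$ such that, for small $t$,
$$d_t:=\chi^*d_{\mathbf g(t)}$$
is the uniform limit of the distances of the classical Ricci flows starting from mollifications of $g_0$. For smooth $g_0$ one can take the classical flow and $\chi=\mathrm{id}$.

**Theorem 1 (product formula).** *Let $g_0$ be a rough metric satisfying (1.2), and let $0<s<T<T_{\max}$. For all small $\tau$ and all $k\ge1$ with $k\tau\le T$, the iterate $\Phi_\tau^kd_{g_0}$ is defined. It equals $H_k^*d_{g_k}$ for homeomorphisms $H_k$ and continuous metrics $g_k$ satisfying*
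$$\lim_{\tau\to0}\ \max_{s\le k\tau\le T}\Big(\|g_k-\mathbf g(k\tau)\|+d(H_k,\chi)\Big)=0.$$
*In particular, for every $t\in(0,T_{\max})$,*
$$\lim_{N\to\infty}(\Phi_{t/N})^N d_{g_0}=d_t\qquad\text{uniformly on }M\times M.$$

Thus Ricci flow can be constructed from heat kernels and optimal transport alone. The construction involves neither curvature nor a choice of gauge.

**Theorem 2 (sharp rate).** *Let $g_0$ be smooth and $T<T_{\max}$. There is $C$ such that, for small $\tau$ and $k\tau\le T$, there are diffeomorphisms $H_k$ with*
$$\|(H_k)_*\Phi_\tau^kg_0-\mathbf g(k\tau)\|\le C\tau,\qquad d(H_k,\mathrm{id})\le C\sqrt\tau .$$
*Hence the Lipschitz and Gromov–Hausdorff distances to Ricci flow are $O(\tau)$. This order is attained on round spheres.*

Both theorems rest on a one-step estimate that involves no derivatives of $g$. Say that a smooth metric has *scale $L$* if
$$\operatorname{inj}\ge4L,\qquad|\nabla^j\mathrm{Rm}|\le L^{-2-j}\quad(0\le j\le10).$$
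A flow has scale $L$ if each time slice does. Since $\Phi_{\lambda\tau}d_{\lambda g}=\sqrt\lambda\,\Phi_\tau d_g$, it suffices to treat $\tau=1$.

**Theorem 3 (one step).** *There are dimensional constants $\varepsilon_2,C$ with the following property. Let $\bar g(t)$, $0\le t\le1$, be a Ricci flow of scale $L$, and let $g$ be a rough metric with*
$$\beta:=L^{-2}+\|g-\bar g(0)\|\le\varepsilon_2 .$$
*Let $S_{1,0}g$ be the Ricci–DeTurck flow of $g$ at time $1$ with background $\bar g(t)$. Then $\Phi_1d_g=F^*d_{g'}$ for a homeomorphism $F$ and a continuous metric $g'$ satisfying*
$$\|g'-S_{1,0}g\|\le C\beta^2,\qquad d(F,\mathrm{id})\le C\beta .$$
*If $g$ is smooth, then $g'$ is smooth and $F$ is a diffeomorphism.*

This answers the smoothing question of [GM] for the class (1.2) and small $\tau$: after one step, every tangent cone is Euclidean. I make no claim about general RCD spaces or about times beyond $T_{\max}$.

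The heat kernel of a rough metric need not be differentiable. We show that it is $C^1$ in coordinates that themselves solve the heat equation (Sections 3 and 4). In these coordinates (1.1) can be evaluated up to $O(\beta^2)$ (Section 5). The $k$-th iterate then satisfies the hypothesis of Theorem 3 with $\beta\lesssim\tau+1/k$, so the errors are summable (Section 6).

Unless stated otherwise, constants depend only on $n$. We use the De Giorgi–Nash–Moser estimates freely; the time-independent density $\sqrt{\det g}$ is treated as part of the measure, as in [SC].

## 2. Ricci flow from bounded data

Let $\bar g(t)$, $0\le t\le T\le1$, be a smooth Ricci flow with connection $\nabla$. The Ricci–DeTurck equation with this background is
$$\partial_tg=-2\operatorname{Ric}_g-\mathcal L_Vg,\qquad V^l=g^{ij}(\bar\Gamma^l_{ij}-\Gamma^l_{ij}).$$
For $h=g-\bar g$ it reads
$$\partial_th=\Delta_{\rm Lich}h+N_0+\operatorname{div}N_1,\qquad N_0=\nabla h*\nabla h+\mathrm{Rm}*h*h,\quad N_1=h*\nabla h. \tag{2.1}$$
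The coefficients of $*$ are smooth functions of $h$. Let $K_t$ be the solution operator of the linear part, and let $\mathcal N(h)$ be the Duhamel integral of the rest.

We use the following result of Koch and Lamm [KL1, §4], [KL2]. For closed manifolds with a Ricci flow background, see [BG, §3]. The estimates involve only the supremum norm of the data and the stated bounds on the background.

**Proposition 2.1.** *There are dimensional constants $L_0\ge1$, $\varepsilon_1$ and $C$ as follows. Suppose $\bar g(t)$ has scale $L_0$ and $\|h_0\|\le\varepsilon_1$. There is a Banach space $X\subset L^\infty\cap L^2_tH^1_x$, with norm dominating the supremum norm, such that on a small ball of $X$*
$$\|Kh_0\|_X\le C\|h_0\|,\qquad\|\mathcal N(h)-\mathcal N(h')\|_X\le C(\|h\|_X+\|h'\|_X)\|h-h'\|_X .$$
*The fixed point $h=Kh_0+\mathcal N(h)$ is smooth for $t>0$, is the classical solution if $h_0$ is smooth, and satisfies*
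$$\|\nabla^jh(t)\|\le Ct^{-j/2}\|h_0\|\qquad(j\le2). \tag{2.2}$$
*If also $|\nabla^j\mathrm{Rm}|\le1$ for $j\le20$, then (2.2) holds for $j\le12$.*

Write $S_{t,s}g$ for the solution at time $t$ that starts from $g$ at time $s$. The fixed point estimates give
$$\|h(t)-K_th_0\|\le C\|h_0\|^2, \tag{2.3}$$
$$\|(h-h')(t)\|+\sqrt t\,\|\nabla(h-h')(t)\|\le C\|h_0-h_0'\|. \tag{2.4}$$
For the gradient term, apply interior estimates to the linear system solved by $h-h'$; its coefficients are controlled by (2.2). Likewise $\sqrt t\,\|\nabla K_th_0\|\le C\|h_0\|$.

**Lemma 2.2.** *Suppose $s_i\to0$, $\|g_i-\bar g(s_i)\|\le\varepsilon_1$, and $g_i\to g$ almost everywhere. Then $S_{t,s_i}g_i\to S_{t,0}g$ in $C^1$, locally uniformly for $t\in(0,T]$.*

*Proof.* Translate time by $s_i$, so that the backgrounds converge smoothly on $[0,T']$ for each $T'<T$. The Picard iterates, started at $0$, converge geometrically in $L^\infty$, uniformly in $i$.

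We claim that each Picard iterate converges in $L^2_tH^1_x$, as $i\to\infty$, to the corresponding iterate for $g$. If this holds for one iterate, then its terms $N_0$ converge in $L^1$ and its terms $N_1$ converge in $L^2$. The difference of the next iterates is uniformly bounded. It solves a linear equation whose initial data tend to $0$ in $L^2$ and whose right side tends to $0$ in $L^1+L^2_tH^{-1}_x$. Testing with the difference itself proves the claim for the next iterate.

Hence the solutions converge in $L^2$. The bounds (2.2) and the equation upgrade this to the stated convergence. ∎

Decrease $\varepsilon_1$ so that $|\nabla V|\le1/(4t)$. Since $|V|\le C\|h_0\|t^{-1/2}$, every point is the initial point of an integral curve of $V$ on $[0,T]$.

**Lemma 2.3.** *Let $c_0$ be such an integral curve. Let $c$ be a piecewise absolutely continuous curve with $c(0)=c_0(0)$ and*
$$\eta:=\int_0^T|\dot c-V(c)|\,dt+(\text{sum of the jumps of }c)\le1 .$$
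*Then $d(c,c_0)\le C\sqrt\eta$.*

*Proof.* Up to time $s$ the distance is at most $C(\sqrt s+\eta)$. The flow of $V$ between any two times in $[s,T]$ is $Cs^{-1/4}$-Lipschitz. So afterwards the distance is at most $Cs^{-1/4}(\sqrt s+\eta)$. Take $s=\eta^2$, or let $s\to0$ if $\eta=0$. ∎

Thus $V$ has a unique continuous flow $\chi_t$ starting at time $0$, and $d(\chi_t,\mathrm{id})\le C\|h_0\|\sqrt t$. Solving the ODE backwards shows that $\chi_t$ is bijective, hence a homeomorphism. For $t>0$ the maps $\psi_t=\chi_T\circ\chi_t^{-1}$ are diffeomorphisms, and $\mathbf g(t)=(\psi_t)_*S_{t,0}g$ is a Ricci flow. Extend it to its maximal time and put $\chi=\chi_T$. Then $d_t=\chi_t^*d_{S_{t,0}g}$ for $t\le T$.

Suppose $\|h_0\|\le\varepsilon_1/2$, and let $g_i$ be mollifications of $g$. By Lemma 2.2 and dominated convergence, $\int\|V_i-V\|\,dt\to0$. By Lemma 2.3, $d_t$ is therefore the uniform limit of the classical Ricci flow distances of the $g_i$. In particular $d_t$ does not depend on the background. The Myers–Steenrod theorem gives:

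**Lemma 2.4.** *Suppose $g$ is within $\varepsilon_1/2$ of the initial metrics of two backgrounds of scale $L_0$. Denote the corresponding objects by $S,\chi$ and $\bar S,\bar\chi$. Then $\chi_t\circ\bar\chi_t^{-1}$ is a smooth isometry from $\bar S_{t,0}g$ to $S_{t,0}g$.*

## 3. Differentiability in caloric coordinates

For a measurable metric $g$ on a domain of $\mathbb R^n$, put
$$J=\sqrt{\det g},\qquad A=Jg^{-1},\qquad\mathcal Hv=J\partial_tv-\operatorname{div}(A\nabla v).$$
Fix a point $x$ and write $Q_r=B_r(x)\times(1-r^2/4,1]$.

**Lemma 3.1.** *There are $\varepsilon,C>0$ as follows. Suppose $|g-I|\le\varepsilon$ on $B_1(x)$. Let $w:Q_1\to\mathbb R^n$ satisfy $\mathcal Hw=0$ and $|w(y,t)-y|\le\varepsilon$, and put $\Psi=w(\cdot,1)$. Then, for $y\in B_1(x)$,*
$$|\Psi(y)-\Psi(x)|\ge\tfrac12|y-x|^{9/8}. \tag{3.1}$$
*Suppose further that $\mathcal Hv=f_0+\operatorname{div}f_1$ on $Q_1$, with $|v|,|f_0|\le1$ and with $|f_1|\le r$ on $Q_r$ for all $r\le1$. Then there is $\xi\in\mathbb R^n$ with $|\xi|\le C$ and*
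$$\big|v(y,1)-v(x,1)-\xi\cdot(\Psi(y)-\Psi(x))\big|\le C|\Psi(y)-\Psi(x)|^{10/9}. \tag{3.2}$$

The proof combines the compactness method of Avellaneda and Lin [AL] with a linear renormalization at each scale, as in the transformation theorem of [CJN]. A gain of regularity in harmonic coordinates also appears in [OZ].

*Proof.* **Step 1: one scale.** For each $\theta\in(0,\frac14)$ there is $\varepsilon_\theta>0$ with the following property. Suppose $|g-I|\le\varepsilon_\theta$, $\mathcal Hv=f_0+\operatorname{div}f_1$ on $Q_r$, and
$$\sup_{Q_r}|v|+\varepsilon_\theta^{-1}\sup_{Q_r}\big(r^2|f_0|+r|f_1|\big)\le D.$$
Then some affine function $\ell(y)$ satisfies
$$r|\nabla\ell|\le C_0D,\qquad\sup_{Q_{\theta r}}|v-\ell|\le C_0\theta^2D, \tag{3.3}$$
where $C_0$ is independent of $\theta$.

To see this, scale to $r=D=1$ and suppose it fails along a sequence $\varepsilon_\theta\to0$. By the Hölder and Caccioppoli estimates, a subsequence of the solutions converges uniformly on $Q_{1/2}$ to a solution of the standard heat equation bounded by $1$. Its first-order spatial Taylor polynomial at $(x,1)$ gives a contradiction.

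Choose $\theta$ small, then $\eta\le\theta^2$ small, then $\varepsilon\ll\eta\varepsilon_\theta$. Put $r_k=\theta^k$.

**Step 2: renormalizing $w$.** We construct solutions $w_k$ of $\mathcal Hw_k=0$ and matrices $\Lambda_k$ with
$$w=\Lambda_kw_k+\text{const},\qquad\sup_{Q_{r_k}}|w_k-y|\le\eta r_k,\qquad|\Lambda_k^{\pm1}|\le r_k^{-1/8}.$$
Start with $w_0=w$. Each component of $w_k-y$ solves an equation with $f_0=0$ and $|f_1|\le C\varepsilon$. So (3.3) applies with $D=2\eta r_k$. It gives an affine map $\ell$ with $|\nabla\ell|\le C\eta$ and $|w_k-y-\ell|\le C\theta^2\eta r_k$ on $Q_{r_{k+1}}$.

Put $w_{k+1}=(\mathrm{id}+\ell)^{-1}\circ w_k$. The induction closes provided $C\theta\le1$ and $1+C\eta\le\theta^{-1/8}$.

If $r_{k+1}\le|y-x|<r_k$, then $\frac12|y-x|\le|w_k(y,1)-w_k(x,1)|\le2r_k$. This proves (3.1), and also
$$|\Psi(y)-\Psi(x)|\le2r_k^{7/8}. \tag{3.4}$$

**Step 3: expanding $v$.** Put $C_1=1+2/\varepsilon_\theta$. We construct $v_k=v-c_k-\xi_k\cdot w$ with $|v_k|\le C_1r_k^{3/2}$ on $Q_{r_k}$, starting from $v_0=v$.

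Since $v_k$ solves the same equation as $v$, (3.3) applies with $D=2C_1r_k^{3/2}$. With the resulting $\ell$, put $v_{k+1}=v_k-\ell\circ w_k$. On $Q_{r_{k+1}}$,
$$|v_{k+1}|\le C_0(\theta^2+\eta)D\le C_1r_{k+1}^{3/2},$$
provided $4C_0\theta^{1/2}\le1$. Moreover
$$|\xi_{k+1}-\xi_k|\le Cr_k^{1/2}|\Lambda_k^{-1}|\le Cr_k^{3/8}.$$
Let $\xi=\lim\xi_k$. For $r_{k+1}\le|y-x|<r_k$, (3.4) bounds the left side of (3.2) by
$$Cr_k^{3/2}+Cr_k^{3/8+7/8}\le C|y-x|^{5/4}.$$
Now apply (3.1). ∎

## 4. The heat kernel of an almost flat rough metric

In Sections 4 and 5 we assume the hypotheses of Theorem 3 and write $\bar g=\bar g(0)$ and $\mu_x=\mu_{1,x}$.

For $z\in M$, let $r=d_{\bar g}(z,\cdot)$ and let $y$ denote $\bar g$-normal coordinates at $z$. Balls $B_R$ in $M$ are centred at $z$ unless indicated otherwise. Put
$$\|\phi\|_z^2=\int_M\phi^2e^{-r^2/3}\,d\operatorname{vol}_g .$$
Volume comparison gives $\operatorname{vol}B_R\le Ce^{R/2}$. In particular each power of $r$ has bounded norm.

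Fix a small dimensional constant $\varepsilon_3$. A *model at $z$* is a triple $(\rho,a,\sigma)$, with $a$ a constant symmetric matrix, such that $\rho<\operatorname{inj}_{\bar g}(z)$, $\rho^{-2}\le\sigma\le\varepsilon_3$, and
$$\tfrac14I\le g(y)\le4I,\qquad|g(y)-a|\le\sigma(1+|y|^2)\qquad\text{on }B_\rho .$$
For $\varepsilon_2\ll\varepsilon_3$, the *standard model* $(L,I,C\beta)$ is a model at every point. Other models are needed only in Lemma 5.3.

Fix a smooth radial cutoff $\zeta$, equal to $1$ on the ball of radius $\frac12$ and compactly supported in the unit ball. Put $\zeta_\rho=\zeta(y/\rho)$. Cutoff errors are absorbed using
$$1\le4\sigma r^2\qquad\text{outside }B_{\rho/2}. \tag{4.1}$$
Let $\gamma_\omega$ be the Gaussian measure with mean $\omega$ and covariance $2a^{-1}$, so that $e^{\Delta_a}\phi(\omega)=\int\phi\,d\gamma_\omega$.

**Lemma 4.1.** *Given a model and $\phi\in L^2(M)$, put $u=P_t\phi$ and $u^0=e^{t\Delta_a}(\zeta_\rho\phi)$. Then*
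$$|u-u^0|\le C\sigma\|\phi\|_z\qquad\text{on }B_4\times(\tfrac34,1].$$

*Proof.* Normalize $\|\phi\|_z=1$. We begin with Aronson's weighted energy estimate [A]. Let $\kappa(t)=(3-\frac52t)^{-1}$, so that $\kappa'=\frac52\kappa^2$. Since $|dr|_g^2\le\frac98$,
$$2|u|\,|du|\,|d(\kappa r^2)|\le\tfrac95|du|^2+\kappa'r^2u^2 .$$
Differentiating $\int u^2e^{-\kappa r^2}d\operatorname{vol}_g$ therefore gives
$$\sup_{t\le1}\int u^2e^{-\kappa r^2}+\int_0^1\!\!\int|du|^2e^{-\kappa r^2}\le C. \tag{4.2}$$

Let $J_0,A_0$ be the coefficients of the constant metric $a$. On $\mathbb R^n$, the function $\tilde u=\zeta_\rho Ju/J_0$ solves
$$(\partial_t-\Delta_a)\tilde u=f_0+\operatorname{div}f_1+\Delta_af_2,\qquad\tilde u(0)=\zeta_\rho\phi-f_2(0),$$
where
$$f_0=-\frac{A\nabla u\cdot\nabla\zeta_\rho}{J_0},\qquad f_1=\frac{\zeta_\rho(A-A_0)\nabla u-uA_0\nabla\zeta_\rho}{J_0},\qquad f_2=\zeta_\rho\Big(1-\frac J{J_0}\Big)u .$$
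By (4.1),
$$|f_0|+|f_1|\le C\sigma(1+|y|^2)(|u|+|\nabla u|),\qquad|f_2|\le C\sigma(1+|y|^2)|u|.$$

Estimate $\tilde u-u^0$ by Duhamel's formula, splitting each $f_j$ at a large fixed radius $R$. The inner parts have $L^2$ norm $O(\sigma)$ by (4.2). They contribute $O(\sigma)$ in $L^2(\mathbb R^n\times(0,1))$, by Plancherel's theorem in space and time.

For $|x|\le5$, $|y|\ge R$ and $0\le s<t\le1$, the kernel of $e^{(t-s)\Delta_a}$ and its first two derivatives are bounded by $Ce^{-|y|^2/(5(1-s))}$. Also
$$\frac2{5(1-s)}-\kappa(s)\ge\frac1{15}.$$
So the outer parts contribute $O(\sigma)$ on $B_5$, by Cauchy–Schwarz and (4.2). Since $u-\tilde u=f_2$ on $B_5$, we obtain $\|u-u^0\|_{L^2(B_5\times(0,1))}\le C\sigma$.

Finally, Cauchy–Schwarz bounds $u^0$ and its derivatives on $B_5\times(\frac12,1]$, and
$$\mathcal H(u-u^0)=(J_0-J)\partial_tu^0+\operatorname{div}\big((A-A_0)\nabla u^0\big). \tag{4.3}$$
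Moser's local boundedness estimate completes the proof. ∎

**Lemma 4.2.** *Given a model, put $Y=\zeta_\rho y$ and $\Psi=P_1Y$. Then $\Psi$ is injective on $B_2$, and $|\Psi-y|\le C\sigma$ there. It maps an open set $\Omega$, with $B_{1/2}\subset\Omega\subset B_2$, homeomorphically onto the unit ball $\mathbb B\subset\mathbb R^n$. For every $\phi\in L^2(M)$ we have $P_1\phi=U_\phi\circ\Psi$ on $\Omega$, where*
$$\|U_\phi\|_{C^{1,1/9}(\mathbb B)}\le C\|\phi\|_z,\qquad\|U_\phi-e^{\Delta_a}(\zeta_\rho\phi)\|_{C^1(\mathbb B)}\le C\sigma\|\phi\|_z. \tag{4.4}$$

*Proof.* By Lemma 4.1 and (4.1), $w=P_tY$ satisfies $|w-y|\le C\sigma$ on $B_4\times(\frac34,1]$. So Lemma 3.1 applies at each $x\in B_2$, and $\Psi$ is injective on $B_2$. By invariance of domain and degree theory, $\Psi(B_2)$ is open and contains $\frac32\mathbb B$. Put $\Omega=B_2\cap\Psi^{-1}(\mathbb B)$.

Let $\|\phi\|_z=1$, fix $x\in B_2$, and put $q=\nabla u^0(x,1)$. By (4.3), the function $v=(u-u^0)-q\cdot(w-y)$ satisfies $|v|\le C\sigma$ and
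$$\mathcal Hv=(J_0-J)\partial_tu^0+\operatorname{div}\big((A-A_0)(\nabla u^0-q)\big).$$
Hence Lemma 3.1 applies to $v/(C\sigma)$. Together with Taylor's formula for $u^0$ and (3.1), it gives
$$u(y,1)-u(x,1)=(q+\xi)\cdot(\Psi(y)-\Psi(x))+O\big(|\Psi(y)-\Psi(x)|^{10/9}\big),\qquad|\xi|\le C\sigma .$$
This expansion is uniform in $x$, which proves the first bound in (4.4). It also gives $\nabla U_\phi(\Psi(x))=\nabla u^0(x,1)+O(\sigma)$. The second bound follows from this, Lemma 4.1, and $|\Psi(x)-x|\le C\sigma$. ∎

The next lemma is possible because the exponent $\frac13$ in our norm exceeds the Gaussian exponent $\frac14$.

**Lemma 4.3.** *For $x\in B_2$ and $f\in C^\infty(M)$,*
$$\inf_{c\in\mathbb R}\|f-c\|_z+\big\||df|\big\|_z\le C\|df\|_{L^2(\mu_x)} .$$

*Proof.* Fix a large $R$, to be chosen depending only on $n$. Apply Lemma 4.1 to the standard model at an arbitrary point $x$. By duality, $p_1(x,\cdot)$ is $O(\varepsilon_2)$-close to the Euclidean kernel in $L^2(B_{R+3}(x))$. By the Hölder estimate it is uniformly close on $B_{R+2}(x)$ when $\varepsilon_2$ is small. The hypotheses persist when the metrics are scaled up. Therefore
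$$p_s(x,x')\ge\tfrac12(4\pi s)^{-n/2}e^{-(R+2)^2/4}\qquad\text{if }s\le1,\quad d_{\bar g}(x,x')\le(R+2)\sqrt s .$$

For arbitrary points at distance $d$, let $N=\lfloor d^2/R^2\rfloor+1$ and $s=1/N$. Divide a minimizing geodesic into $N$ equal parts, each of length at most $R\sqrt s$. Apply the semigroup law, integrating only over balls of radius $\sqrt s$ about the division points. This gives
$$p_1(x,x')\ge\big(c_ne^{-(R+2)^2/4}\big)^N\ge e^{-0.28(d^2+R^2)},$$
where $R$ is chosen to make the last inequality hold. Thus $p_1(x,\cdot)\ge ce^{-0.3r^2}$ for $x\in B_2$, which bounds $\||df|\|_z$.

Let $c$ be the mean of $f$ on $B_1$, and let $r(x')=s$. Chaining local Poincaré inequalities along a geodesic from $z$ to $x'$ gives
$$\int_{B_1(x')}(f-c)^2\le C(1+s)^2\int_{B_{s+2}}|df|^2\le C(1+s)^2e^{0.3(s+2)^2}\|df\|^2_{L^2(\mu_x)} .$$
Multiply by $e^{-(s-1)_+^2/3}$ and sum over a maximal $1$-separated set of points $x'$. The sum is bounded, since $0.3<\frac13$ and volume grows at most exponentially. ∎

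## 5. Proof of Theorem 3

### 5.1. The transformed metric

By Lemma 4.2, each chart $\Psi$ is a $C^1$ function of every other on their overlap. Let $M'$ be the topological manifold $M$ with this $C^1$ atlas. The bounds (4.4) are uniform in $\phi$, so $x\mapsto p_1(x,\cdot)$ is a $C^1$ map from $M'$ to $L^2(M)$.

For $v\in T_xM'$, define
$$\ell_v(f)=d(P_1f)_x(v),\qquad\mathcal B(f,f')=\int\langle df,df'\rangle_g\,d\mu_x,$$
$$G(v,v)=\sup_{f\in C^\infty(M)}\{2\ell_v(f)-\mathcal B(f,f)\}.$$
This is the squared dual norm of $\ell_v$, so it is quadratic in $v$.

**Lemma 5.1.** *In the chart of any model, at the point $x=\Psi^{-1}(\omega)$,*
$$G=a+\int\zeta_\rho\,(g-a)\,d\gamma_\omega+O(\sigma^2).$$
*In particular $G$ is positive definite.*

*Proof.* Let $|v|=1$ and $f_v=a(v,Y)$. As in [G], complete the square around this trial function:
$$G(v,v)=2\ell_v(f_v)-\mathcal B(f_v,f_v)+\sup_f\Big\{2\big(\ell_v(f)-\mathcal B(f_v,f)\big)-\mathcal B(f,f)\Big\}. \tag{5.1}$$

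Let $\mathcal B(f,f)=1$. Constants do not affect $\ell_v$ or $\mathcal B$, so by Lemma 4.3 we may assume $\|f\|_z+\||df|\|_z\le C$. By (4.1), on all of $M$,
$$\langle df_v,df\rangle_g=\zeta_\rho\,\partial_vf+O\big(\sigma(1+r^2)|df|\big).$$
The moments of $\mu_x$ are bounded, by (4.4) applied to powers of $r$. Applying (4.4) to $\zeta_\rho\partial_vf$ and to $f$, we get
$$\mathcal B(f_v,f)=\int\zeta_\rho^2\,\partial_vf\,d\gamma_\omega+O(\sigma),\qquad\ell_v(f)=\int\partial_v(\zeta_\rho f)\,d\gamma_\omega+O(\sigma).$$
The two integrals differ by $O(\sigma)$, by (4.1) and Cauchy–Schwarz. Hence the supremum in (5.1) lies in $[0,C\sigma^2]$.

Since $U_Y$ is the identity, $\ell_v(f_v)=a(v,v)$ exactly. Expanding $g^{-1}$ about $a^{-1}$ and using (4.1) gives
$$|df_v|_g^2=a(v,v)-\zeta_\rho(g-a)(v,v)+O\big(\sigma^2(1+r^2)^2\big).$$
Integrate against $\mu_x$. The middle term has norm $\|\cdot\|_z$ at most $C\sigma$. So (4.4) and (4.1) let us replace $\mu_x$ by $\gamma_\omega$ in that term at a cost $O(\sigma^2)$. Substituting in (5.1) proves the lemma. ∎

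**Lemma 5.2.** *The metric $G$ is continuous, and $\Phi_1d_g=d_G$.*

*Proof.* For a signed measure $\nu$ of total mass zero with $L^2$ density, put
$$\|\nu\|_{\mu,g}^2=\sup_f\Big\{2\int f\,d\nu-\int|df|_g^2\,d\mu\Big\}.$$
This is continuous under $L^2$ convergence of $\nu$ and almost everywhere convergence of $g$ and of the density of $\mu$, given uniform upper and lower bounds. Indeed, subtracting the Euler–Lagrange equations shows that the maximizers converge in $H^1$. Since $G(v,v)=\|\partial_v\mu_x\|^2_{\mu_x,g}$, the metric $G$ is continuous.

Let $x_i,x_i'\to x$. In a chart of $M'$, put $s_i=|x_i'-x_i|>0$ and suppose $(x_i'-x_i)/s_i\to v$. Then $\nu_i=\mu_{x_i'}-\mu_{x_i}$ satisfies $\nu_i/s_i\to\partial_v\mu_x$ in $L^2$.

Let $\tilde g$ be any smooth metric, and let $D_i$ be the $W_2$ distance between $\mu_{x_i}$ and $\mu_{x_i'}$ computed with $\tilde g$. The Benamou–Brenier formula, applied to the linear interpolation, gives
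$$D_i\le\sup_{0\le\theta\le1}\|\nu_i\|_{\mu_{x_i}+\theta\nu_i,\tilde g}.$$
Conversely, for smooth $f$, Taylor's formula integrated against an optimal plan gives
$$\int f\,d\nu_i\le\Big(\int|df|^2_{\tilde g}\,d\mu_{x_i}\Big)^{1/2}D_i+C_fD_i^2 .$$
Hence $D_i/s_i\to\|\partial_v\mu_x\|_{\mu_x,\tilde g}$.

Using fine partitions of unity, choose smooth metrics $g_j^-\le g\le g_j^+$, uniformly equivalent to $g$, that converge to $g$ at its points of continuity. Since $W_2$ is monotone in the metric, it follows that
$$W_2(\mu_{x_i},\mu_{x_i'})/s_i\to G(v,v)^{1/2}.$$
By compactness, $W_2(\mu_x,\mu_{x'})/d_G(x,x')\to1$ uniformly as $d_G(x,x')\to0$. So the two distances assign the same length to every continuous curve. ∎

### 5.2. Centres of mass

We return from $M'$ to $M$ by a truncated Riemannian centre of mass, in the spirit of Karcher [K]. Use the standard model at each $z$. Thus $Y_z=\zeta_L\exp_z^{-1}$ takes values in $T_zM$, and $\Psi_z=P_1Y_z$. Let $E(z)$ be the unique point of $B_2(z)$ with
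$$\int Y_z\,d\mu_{E(z)}=0. \tag{5.2}$$
By Lemma 4.2 it exists, and $d(E,\mathrm{id})\le C\beta$.

The expression $\int Y_z\,d\mu_x$ is $C^1$ on $M\times M'$, and its $x$-derivative in the chart $\Psi_z$ is the identity. By the implicit function theorem, $E:M\to M'$ is $C^1$. In the charts $y$ and $\Psi_z$,
$$dE_z=-\int\nabla_zY_z\,d\mu_{E(z)} .$$

Put $\mathcal R(y)v=\mathrm{Rm}_z(v,y)y$. The standard Jacobi field expansions on $B_L$ are
$$\bar g=I-\tfrac13\mathcal R(y)+\Pi(y)+O(L^{-4}|y|^4),$$
$$-\nabla_z\exp_z^{-1}=I-\tfrac13\mathcal R(y)+\Pi'(y)+O(L^{-4}|y|^4),$$
where $\Pi,\Pi'$ are homogeneous cubics with coefficients $O(L^{-3})$. The measure $\gamma_0$ is even, and $\int\mathcal R\,d\gamma_0=2\operatorname{Ric}$, where $\operatorname{Ric}=\operatorname{Ric}_{\bar g}(z)$. Write $h_0=g-\bar g$. Then (4.1), (4.4) and Lemma 5.1 give
$$dE_z=I-\tfrac23\operatorname{Ric}+O(\beta^2),\qquad G_{E(z)}=I-\tfrac23\operatorname{Ric}+\int\zeta_Lh_0\,d\gamma_0+O(\beta^2).$$

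So $E$ is a local $C^1$ diffeomorphism, and hence a covering map. It is homotopic to the identity, so it is surjective on fundamental groups and has one sheet. Put $F=E^{-1}$ and $g'=E^*G$. Then $\Phi_1d_g=F^*d_{g'}$, $d(F,\mathrm{id})\le C\beta$, and
$$g'(z)=\bar g(z)-2\operatorname{Ric}+\int\zeta_Lh_0\,d\gamma_0+O(\beta^2). \tag{5.3}$$

If $g$ is smooth, the charts $\Psi$ are smooth maps and pull $G$ back to the positive definite tensor (1.1). They are therefore smooth charts, and $E$, $F$ and $g'$ are smooth.

### 5.3. Comparison with Ricci–DeTurck flow

The curvature bounds give $\bar g(1)=\bar g-2\operatorname{Ric}+O(L^{-4})$. By (2.3),
$$S_{1,0}g=\bar g-2\operatorname{Ric}+K_1h_0+O(\beta^2).$$
In the coordinates $y$ on $B_L$,
$$|\bar g(t)-I|+|\partial\bar g(t)|+|\partial^2\bar g(t)|\le CL^{-2}(1+|y|^2).$$
Hence the components of $\zeta_LK_th_0$ solve the Euclidean heat equation with a right side $f_0+\operatorname{div}f_1$ satisfying
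$$|f_0|+|f_1|\le CL^{-2}(1+|y|^2)\,t^{-1/2}\|h_0\| .$$
Since $\int_0^1t^{-1/2}(1-t)^{-1/2}dt<\infty$, Duhamel's formula gives
$$K_1h_0(z)=\int\zeta_Lh_0\,d\gamma_0+O(\beta^2).$$
Comparison with (5.3) proves Theorem 3. ∎

### 5.4. Locality

The next lemma will identify the initial value of the limiting flow.

**Lemma 5.3.** *Let $(\bar g_i(t),g_i,L_i)$ satisfy the hypotheses of Theorem 3. Suppose that $(M,\bar g_i(0),z_i)$ converges to $\mathbb R^n$ in the pointed Gromov–Hausdorff sense. Suppose also that, in normal coordinates at $z_i$, $g_i$ converges locally uniformly to a constant matrix $a$. Then*
$$g_i'(z_i)\to a,\qquad(S_{1,0}g_i)(z_i)\to a.$$

*Proof.* By the bounded geometry, the backgrounds subconverge in the pointed $C^4$ sense to a complete Ricci flow of bounded curvature. This flow is initially Euclidean, so it is static by the maximum principle for $|\mathrm{Rm}|^2$. Hence there are models $(\rho_i,a,\sigma_i)$ at $z_i$ with $\sigma_i\to0$, provided $\rho_i\to\infty$ slowly enough.

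The point $E_i(z_i)$ lies in the chart of this model; call its coordinate $\omega_i$. By Lemma 5.1, $G_i\to a$ in this chart. Differentiating (5.2) at $z=z_i$ gives
$$\nabla U_{Y_z}(\omega_i)\,dE_i=-U_{\nabla_zY_z}(\omega_i).$$
In Euclidean space, $\nabla_zY_z=-\partial_yY_z$. So by (4.4), both $\nabla U_{Y_z}(\omega_i)$ and the right side equal
$$\int\partial_y(\zeta_{L_i}y)\,d\gamma_{\omega_i}+o(1).$$
This matrix is close to $I$. Therefore $dE_i\to I$, and $g_i'(z_i)\to a$.

For the second claim, let $q_i=\zeta_{\rho_i}(a-I)$. If $\rho_i$ grows slowly enough, then $\|\nabla q_i\|\to0$ uniformly in $t$. Test (2.1) against $(h_i-q_i)e^{-r}$. Both $h_i$ and $q_i$ are small, so the nonlinear gradient terms are absorbed, and
$$\frac d{dt}\int|h_i-q_i|^2e^{-r}\le C\int\big(|h_i-q_i|^2+|\nabla q_i|^2+|\mathrm{Rm}|\big)e^{-r}.$$
The initial integral and the last two terms tend to zero, because $\operatorname{vol}B_R\le Ce^{R/2}$. By Gronwall's inequality, $h_i(1)-q_i\to0$ in $L^2(B_1)$. By (2.2), it also tends to zero at $z_i$. ∎

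## 6. Iteration

Write $t_k=k\tau$.

**Proposition 6.1.** *There are dimensional constants $\delta_0,T_0,C$ as follows. Let $\hat g(t)$, $0\le t\le T\le T_0$, be a Ricci flow of scale $L_0$ with $|\nabla^j\mathrm{Rm}|\le1$ for $j\le20$. Let $S$ refer to this background. Suppose $\tau\le\delta\le\delta_0$, and let $g_0$ be a rough metric with $\|g_0-\hat g(0)\|\le\delta$. Put*
$$b_k=\min\Big\{\delta,\ \tau+\frac{\delta^{1/6}}{k+1}\Big\}.$$
*As long as $t_{k+1}\le T$, there are continuous metrics $g_{k+1}$ and homeomorphisms $F_k$ such that $\Phi_\tau d_{g_k}=F_k^*d_{g_{k+1}}$, $\|g_{k+1}-\hat g(t_{k+1})\|\le C\delta$, and*
$$e_k:=\|g_{k+1}-S_{t_{k+1},t_k}g_k\|\le Cb_k^2,\qquad d(F_k,\chi^{(k)})\le Cb_k\sqrt\tau. \tag{6.1}$$
*Here $\chi^{(k)}$ is the flow from $t_k$ to $t_{k+1}$ of the DeTurck field of $S_{t,t_k}g_k$. If $g_0$ is smooth, the $F_k$ are diffeomorphisms.*

*Proof.* Let $m=\lfloor k/2\rfloor$. Splitting the sum at $j=\delta^{-5/6}$ gives
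$$\sum_{j\le k}b_j^2\le C(T_0\tau+\delta^{7/6})\le C(T_0+\delta_0^{1/6})\,\delta .$$
Since $b_j\le2b_k$ for $j\ge m$, we also have
$$\sum_{j=m}^{k-1}b_j^2\le4kb_k^2\le4(T_0+\delta_0^{1/6})\,b_k .$$

Assume inductively that the conclusions hold for $j<k$, with $e_j\le C_*b_j^2$. The constants $C$ below do not depend on $C_*$, $T_0$ or $\delta_0$. We choose $C_*$ in terms of them. We then choose $T_0,\delta_0$ so small that the two inequalities above imply
$$\sum_{j<k}e_j\le\delta,\qquad\sum_{j=m}^{k-1}e_j\le b_k. \tag{6.2}$$

All metrics constructed so far are within $\varepsilon_1/2$ of the background. Telescoping with (2.4) gives, for $l\le k$ and $t>t_k$,
$$\|S_{t,t_k}g_k-S_{t,t_l}g_l\|\le C\sum_{j=l}^{k-1}e_j,\qquad\|\nabla(S_{t,t_k}g_k-S_{t,t_l}g_l)\|\le C\sum_{j=l}^{k-1}\frac{e_j}{\sqrt{t-t_{j+1}}}. \tag{6.3}$$
The first bound also holds at $t=t_k$. With (6.2) and (2.2), it yields
$$\|g_k-\hat g(t_k)\|\le C\delta,\qquad\|g_k-S_{t_k,t_m}g_m\|\le Cb_k. \tag{6.4}$$

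We now choose a background $\bar g(t)$ on $[t_k,t_{k+1}]$ for which, after rescaling by $\tau^{-1}$, Theorem 3 applies to $g_k$ with $\beta\le Cb_k$.

*Case 1: $b_k=\delta$.* Take $\bar g=\hat g$. By (6.4), $\beta\le\tau+C\delta\le Cb_k$.

*Case 2: $b_k<\delta$.* Then $k\ge1$. Let $\bar g$ be the Ricci flow starting at time $t_k$ from the smooth metric $S_{t_k,t_m}g_m$. Its time slices are isometric to $S_{t,t_m}g_m$. Put
$$\lambda=b_k/\tau=1+\delta^{1/6}/t_{k+1}.$$
On our interval $t-t_m\ge t_{k+1}/4$, so (2.2) gives
$$\|\nabla^j(S_{t,t_m}g_m-\hat g(t))\|\le C\delta\,t_{k+1}^{-j/2}\le C\lambda^{j/2}\qquad(j\le12).$$
Thus $\bar g$ satisfies $|\nabla^j\mathrm{Rm}|\le C\lambda^{1+j/2}$ for $j\le10$. The metrics $S_{t,t_m}g_m$ are uniformly equivalent to $\hat g(t)$, so their balls of radius $\lambda^{-1/2}$ have volume at least $c\lambda^{-n/2}$. By the injectivity radius estimate of [CGT], $\bar g$ has scale $c\lambda^{-1/2}$. After rescaling, $L^{-2}\le C\tau\lambda=Cb_k$. With (6.4), this gives $\beta\le Cb_k$.

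In either case, let $F,g'$ be given by Theorem 3, scaled back. Let $\bar Sg_k$ and $\bar\chi$ be the Ricci–DeTurck solution and flow over this step with background $\bar g$. By Lemma 2.4,
$$\Xi=\chi^{(k)}\circ\bar\chi^{-1}$$
is a smooth isometry from $\bar Sg_k$ to $S_{t_{k+1},t_k}g_k$. It moves points by at most $C\sqrt\tau$. Put $F_k=\Xi\circ F$ and $g_{k+1}=\Xi_*g'$. Then
$$g_{k+1}-S_{t_{k+1},t_k}g_k=\Xi_*(g'-\bar Sg_k). \tag{6.5}$$
So $e_k\le Cb_k^2$, which determines $C_*$. Also $d(F_k,\chi^{(k)})\le Cd(F,\bar\chi)\le Cb_k\sqrt\tau$. The bound on $g_{k+1}-\hat g(t_{k+1})$ follows as in (6.4). ∎

Put $H_k=F_{k-1}\circ\dots\circ F_0$, so that $\Phi_\tau^kd_{g_0}=H_k^*d_{g_k}$. For $t\in[t_k,t_{k+1})$ let $g^\tau(t)=S_{t,t_k}g_k$, and let $V^\tau$ be its DeTurck field. By (6.1), the points $H_k(x)$ lie on a curve that follows $V^\tau$ apart from jumps of total size at most
$$C\sqrt\tau\sum_kb_k\le C\sqrt\tau\,\min\{\delta/\tau,\ \log(1/\tau)\}. \tag{6.6}$$
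Moreover $\int\|V^\tau\|\,dt\le C\delta$, by (2.2) and (6.3) with $l=0$.

**Corollary 6.2.** *Let $\mathbf g$ be a smooth Ricci flow on a compact time interval $\mathcal I$. There is $C$, depending on $\mathbf g$, as follows. Suppose $s\in\mathcal I$, $\tau\le\delta\le1/C$, and $g_0$ is a rough metric with $\|g_0-\mathbf g(s)\|\le\delta$. Whenever $s+t_k\in\mathcal I$, we have $\Phi^k_\tau d_{g_0}=H_k^*d_{g_k}$, where*
$$\|g_k-\mathbf g(s+t_k)\|\le C\delta,\qquad d(H_k,\mathrm{id})\le C\delta+C\sqrt\tau\min\{\delta/\tau,\log(1/\tau)\}.$$

*Proof.* Rescale so that $\mathbf g$ satisfies the geometric bounds of Proposition 6.1. Split the steps into a bounded number of consecutive blocks, each of duration at most $T_0$. Apply the proposition and the bounds just proved on each block, with background $\mathbf g$. Each block multiplies $\delta$ by a constant. ∎

### Proof of Theorem 2

Apply Corollary 6.2 with $s=0$ and $\delta=\tau$.

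For sharpness, let $g_0$ be the unit round metric. By symmetry and scaling, $\Phi_\tau(cg_0)=c\,\varphi(\tau/c)g_0$ for a function $\varphi$. Gang [G] computes
$$\varphi(s)=1-2(n-1)s+\tfrac23(n-1)(3n-5)s^2+O(s^3).$$
Summing the recursion $c_{k+1}=c_k\varphi(\tau/c_k)$ gives, for $t=k\tau\le T$,
$$\Phi^k_\tau g_0=\Big[1-2(n-1)t-\frac{3n-5}3\,\tau\log\big(1-2(n-1)t\big)+O(\tau^2)\Big]g_0 .$$
For fixed $t>0$, the diameter of this metric differs from that of $\mathbf g(t)$ by at least $c\tau$. ∎

### Proof of Theorem 1

Take $\varepsilon(n)=\delta_0$. Rescale so that the Ricci flow $\hat g(t)$ of the metric in (1.2) satisfies the hypotheses of Proposition 6.1 on $[0,T_0]$. Apply the proposition with $\delta=\delta_0$, along an arbitrary sequence $\tau\to0$. Let $g(t)=S_{t,0}g_0$, with DeTurck field $V$ and flow $\chi_t$.

The first few errors $e_k$ need not tend to zero when $g_0$ is discontinuous. Step 1 shows that they nevertheless disappear almost everywhere.

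**Step 1: for fixed $k$, $g_k\to g_0$ almost everywhere.** Let $p$ be a point of continuity of $g_0$. Call a $\tau$-dependent metric *good* if its value at $z$ tends to $g_0(p)$ as $(z,\tau)\to(p,0)$. Clearly $g_0$ is good. Suppose $g_0,\dots,g_k$ are good.

Apply Lemma 5.3 with the background $\hat g$, rescaled so that the relevant time interval has length $1$. It shows that $S_{t_{k+1},t_k}g_k$ is good. For $k\ge1$ it also shows that $S_{t_k,t_m}g_m$ is good, where $m=\lfloor k/2\rfloor$.

Consequently Lemma 5.3 applies to the background $\bar g$ used in step $k$, at any points $z_i\to p$. In Case 1 this is immediate. In Case 2, both $\bar g(t_k)$ and $g_k$ are good, so the rescaled backgrounds converge to $\mathbb R^n$ and the hypothesis holds with $a=I$.

Hence $(g'-\bar Sg_k)(z)\to0$ as $(z,\tau)\to(p,0)$. The map $\Xi$ is uniformly bi-Lipschitz and moves points by $O(\sqrt\tau)$. So (6.5) shows that $g_{k+1}$ is good.

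**Step 2: convergence up to $T_0$.** Fix $l\ge1$. By (6.1), $\sum_{j\ge l}e_j\le C(\tau+1/l)$. By (6.3),
$$\sup_{t\ge t_l}\|g^\tau(t)-S_{t,t_l}g_l\|+\int_{t_l}^{T_0}\|\nabla(g^\tau(t)-S_{t,t_l}g_l)\|\,dt\le C(\tau+1/l).$$
By Step 1 and Lemma 2.2, $S_{t,t_l}g_l\to g(t)$ in $C^1$, locally uniformly on $(0,T_0]$. By (2.2) and (6.3), the integrals of $\|V^\tau\|$ and $\|V\|$ over $[0,s']$ are at most $C\sqrt{s'}$ for every $s'$.

Let $\tau\to0$ and then $l\to\infty$. We obtain
$$g^\tau(t)\to g(t)\ \text{ locally uniformly on }(0,T_0],\qquad\int_0^{T_0}\|V^\tau-V\|\,dt\to0 .$$
The total jump (6.6) also tends to zero. By Lemma 2.3, $\max_kd(H_k,\chi_{t_k})\to0$.

Recall from Section 2 that $\psi_t=\chi\circ\chi_t^{-1}$ and $\mathbf g(t)=(\psi_t)_*g(t)$. Replace $(H_k,g_k)$ by $(\psi_{t_k}\circ H_k,\ (\psi_{t_k})_*g_k)$. This leaves $H_k^*d_{g_k}$ unchanged, and proves the theorem on compact subintervals of $(0,T_0]$.

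**Step 3: continuation.** Suppose $T>T_0$, and let $t_k$ be the last time step in $[0,T_0]$. By Step 2,
$$\delta_\tau:=\tau+\|g_k-\mathbf g(t_k)\|\to0.$$
Apply Corollary 6.2 to $g_k$, with $\mathcal I=[T_0/2,T]$ and $\delta=\delta_\tau$. All later iterates up to time $T$ are defined. Their metrics are within $C\delta_\tau$ of $\mathbf g$, and the additional homeomorphisms converge uniformly to the identity. ∎

## References

[A] D. G. Aronson, *Non-negative solutions of linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1968).

[AL] M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).

[BG] P. Burkhardt-Guim, *Pointwise lower scalar curvature bounds for $C^0$ metrics via regularizing Ricci flow*, Geom. Funct. Anal. 29 (2019); arXiv:1907.13116.

[BLM] L. Bandara, S. Lakzian, M. Munn, *Geometric singularities and a flow tangent to the Ricci flow*, Ann. Sc. Norm. Super. Pisa 17 (2017).

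[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).

[CJN] J. Cheeger, W. Jiang, A. Naber, *Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below*, Ann. of Math. 193 (2021).

[EJ] M. Erbar, N. Juillet, *Smoothing and non-smoothing via a flow tangent to the Ricci flow*, J. Math. Pures Appl. 110 (2018); arXiv:1603.00280.

[G] D. Gang, *Second-order departure of the Gigli–Mantegazza flow from Ricci flow*, arXiv:2608.14039.

[GM] N. Gigli, C. Mantegazza, *A flow tangent to the Ricci flow via heat kernels and mass transport*, Adv. Math. 250 (2014).

[K] H. Karcher, *Riemannian center of mass and mollifier smoothing*, Comm. Pure Appl. Math. 30 (1977).

[KL1] H. Koch, T. Lamm, *Geometric flows with rough initial data*, Asian J. Math. 16 (2012); arXiv:0902.1488.

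[KL2] H. Koch, T. Lamm, *Parabolic equations with rough data*, Math. Bohem. 140 (2015); arXiv:1310.3658.

[L] S. Lakzian, *On weak formulations of (super) Ricci flows*, arXiv:2604.10007.

[MT] R. McCann, P. Topping, *Ricci flow, entropy and optimal transportation*, Amer. J. Math. 132 (2010).

[OZ] H. Owhadi, L. Zhang, *Metric-based upscaling*, Comm. Pure Appl. Math. 60 (2007).

[S] M. Simon, *Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature*, Comm. Anal. Geom. 10 (2002).

[SC] L. Saloff-Coste, *Uniformly elliptic operators on Riemannian manifolds*, J. Differential Geom. 36 (1992).

[St] K.-T. Sturm, *Remarks about synthetic upper Ricci bounds for metric measure spaces*, Tohoku Math. J. 73 (2021).
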